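\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{{\rm e}}
\newcommand{\ve}{\varepsilon}
\title{\bf Completeness of soliton solutions for the two-dimensional\\
cellular automaton of deautonomized Toda-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A necessary and sufficient condition is given for a maximum of sums of
soliton phases to solve the ultra-discrete two-dimensional Toda lattice
equation for all lattice intervals and phase constants. Soliton solutions
are then shown to be complete: every solution of the cellular automaton
coincides, on any finite region, with the ultra-discrete limit of a
nonsingular soliton solution.
\end{abstract}

\section{Introduction}

Ultra-discretization~\cite{TTMS} turns discrete soliton equations into
cellular automata, the best known of which is the soliton cellular
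automaton (SCA) of Takahashi and Satsuma~\cite{TS}. This one-dimensional
system consists of solitons only: each state with finitely many balls is
the limit of a multi-soliton solution~\cite{MIT}. States with arbitrary
values have also been described, by means of
backgrounds~\cite{WNSRG,KMT}.

Less is known for the two-dimensional (2D) Toda-type SCA~\cite{Mori}.
Nagai, Tokihiro, Satsuma, Willox and Kajiwara~\cite{NTSWK} deautonomized it
and obtained an $N$-soliton solution with nested parameters. Further
solutions of the ultra-discrete 2D Toda and KP equations have since been
found. They include the resonant solutions of Maruno and
Biondini~\cite{MB}, solutions of permanent type~\cite{NT,NS,Nagai} and
solutions built recursively~\cite{Nakata}. In the periodic setting one has
tropical theta functions~\cite{II,George}. For the continuous KP equation,
regular solitons correspond to totally nonnegative matrices~\cite{KW}. To
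our knowledge, however, there has been no necessary and sufficient condition
on ultra-discrete soliton formulas in two dimensions, and no result that
they exhaust the solutions.

Our purpose is to supply both. In section 2, we recall the equations
of~\cite{NTSWK} and their determinant solutions. In section 3, we find all
coefficients for which the ultra-discrete soliton formula is valid
(Theorem~1). In section 4, we start from an arbitrary solution and construct
a soliton solution which reproduces it on a given finite region. This is
done first with positive spectral parameters on a constant background
(Theorem~2), and then with real spectral parameters and no background
(Theorem~3). No sign, decay or periodicity condition is imposed on the given
solution. Section 5 contains some concluding remarks.

\section{The deautonomized 2D Toda lattice equation and its
ultra-discretization}

The equation introduced in~\cite{NTSWK} reads
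\begin{equation}
\tau_{t+1,j+1,n}\tau_{t,j,n}
=(1-\delta_t\epsilon_j)\tau_{t+1,j,n}\tau_{t,j+1,n}
+\delta_t\epsilon_j\tau_{t,j,n+1}\tau_{t+1,j+1,n-1},
\label{toda}
\end{equation}
where $t,j,n\in{\bf Z}$. It is shown there that
$\det(f^{(k)}_{t,j,n+l-1})_{1\le k,l\le N}$ solves eq.~\eqref{toda} if each
$f^{(k)}$ obeys
\[
f_{t+1,j,n}=f_{t,j,n}+\delta_tf_{t,j,n+1},\qquad
f_{t,j+1,n}=f_{t,j,n}-\epsilon_jf_{t,j+1,n-1}.
\]
Take real spectral parameters $p_1<\dots<p_M$ different from $0$,
$-1/\delta_a$ and $-\epsilon_b$, weights $c_i>0$, and a real $N\times M$
matrix $B$ of rank $N$. We put
\[
f^{(k)}=\sum_{i=1}^MB_{ki}E_i,\qquad
E_i=c_i\,p_i^n\prod_a^{t-1}(1+\delta_ap_i)
\prod_b^{j-1}(1+\epsilon_bp_i^{-1})^{-1}.
\]
The product $\prod_a^{t-1}$ equals $1$ at $t=0$ and gains the factor with
$a=t$ when $t\in{\bf Z}$ increases by one. Sums $\sum_a^{t-1}$ are defined
likewise. The Binet--Cauchy formula gives
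\begin{equation}
\tau_{t,j,n}=\sum_I B_I\prod_{i<i'\ {\rm in}\ I}(p_{i'}-p_i)
\prod_{i\in I}E_i ,
\label{tau}
\end{equation}
where $I$ runs over the $N$-element subsets of $\{1,\dots,M\}$ and $B_I$ is
the maximal minor with columns $I$. We call eq.~\eqref{tau} a
\emph{nonsingular soliton solution} if it is positive on all of ${\bf Z}^3$.

Let $\theta_t,\sigma_j$ be real numbers with $\theta_t+\sigma_j\ge0$ for all
$t,j$, and set
\begin{equation}
\delta_t=\tfrac12\e^{-\theta_t/\ve},\qquad \epsilon_j=\e^{-\sigma_j/\ve}.
\label{intervals}
\end{equation}
The factor $\frac12$ keeps $1-\delta_t\epsilon_j$ between $\frac12$ and $1$.
If $\tau>0$ and $\rho=\lim_{\ve\to+0}\ve\log\tau$ exists, then
\begin{equation}
\Delta_t\Delta_j\rho=F(\Delta'\rho-\theta_t-\sigma_j),\qquad F(z)=\max(0,z).
\label{bil}
\end{equation}
Here $\Delta_t,\Delta_j$ are forward differences and
\[
\Delta'\rho_{t,j,n}=\rho_{t,j,n+1}+\rho_{t+1,j+1,n-1}
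-\rho_{t+1,j,n}-\rho_{t,j+1,n}.
\]
Hence $v=\Delta'\rho$ satisfies
\begin{equation}
\Delta_t\Delta_jv=\Delta'F(v-\theta_t-\sigma_j).
\label{sca}
\end{equation}
For $\theta_t,\sigma_j\in{\bf Z}_{\ge0}$ this is the automaton
of~\cite{NTSWK}. We refer to $\theta_t,\sigma_j$ as its intervals.

Conversely, every solution $v$ of eq.~\eqref{sca} comes from a solution of
eq.~\eqref{bil}. To see this, call $t+j+n$ the \emph{level} of a point.
Each of the two equations expresses the sum of the values at $(t,j,n)$ and
$(t+1,j+1,n)$ through values on the level between them. A solution is
therefore determined by its values on two consecutive levels, and these are
arbitrary. Now $\Delta'\rho=v$ on level $\ell$ is a recursion in $n$ for
$\rho$ on level $\ell+1$, which we can solve starting from $\rho=0$ at
$n=0,1$. We do so for $\ell=0,1$ and extend $\rho$ by eq.~\eqref{bil}. Then
$\Delta'\rho$ and $v$ solve eq.~\eqref{sca} and agree on two consecutive
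levels, so they are equal.

We shall use the notation
\[
x=t+n,\qquad y=j+n,\qquad
\Theta_t=\sum_a^{t-1}\theta_a,\qquad \Lambda_j=\sum_b^{j-1}\sigma_b .
\]
The operator $\Delta'$ annihilates any function of just one of $t,j,x,y$,
and
\begin{equation}
\Delta'n=0,\quad \Delta'n^2=2,\quad \Delta'(nt)=-1,\quad
\Delta'(n\Theta_t)=-\theta_t,\quad \Delta'(n\Lambda_j)=-\sigma_j .
\label{gauge}
\end{equation}

\section{Classification of the ultra-discrete soliton solutions}

In this section, we determine which maxima of sums of soliton phases solve
eq.~\eqref{bil}. For $P_1\le\dots\le P_M$ and phase constants $A_i$, define
\begin{equation}
\xi_i=A_i+nP_i+\sum_a^{t-1}F(P_i-\theta_a)-\sum_b^{j-1}F(-P_i-\sigma_b).
\label{phase}
\end{equation}
For $I=\{i_1<\dots<i_N\}$ and $\phi\in{\bf R}^M$ we write
\[
\phi(I)=\sum_{i\in I}\phi_i,\qquad
V_I=\sum_{k=1}^N(k-1)P_{i_k}=\sum_{i<i'\ {\rm in}\ I}\max(P_i,P_{i'}).
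\]
We consider
\begin{equation}
\rho_{t,j,n}=R(\xi),\qquad R(\phi)=\max_I\bigl(\pi_I+V_I+\phi(I)\bigr),
\label{sol}
\end{equation}
with arbitrary coefficients $\pi_I\in{\bf R}\cup\{-\infty\}$. The
\emph{support} $\{I:\pi_I>-\infty\}$ is assumed to be nonempty. We call
$\pi$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A)] Every edge of the convex hull of the indicator vectors $e_I$ of
the support joins two sets with $|I\setminus J|=1$. By~\cite{GGMS}, this
means that the support is the set of bases of a matroid.
\item[(B)] For every $(N-2)$-element set $S$ and all $i_1<i_2<i_3<i_4$
outside $S$, the numbers $\pi_{kl}=\pi_{S\cup\{i_k,i_l\}}$ satisfy
\begin{equation}
\pi_{13}+\pi_{24}=\max(\pi_{14}+\pi_{23},\ \pi_{12}+\pi_{34}).
\label{pl}
\end{equation}
\end{itemize}
Up to sign, these are the positive tropical Pl\"ucker vectors
of~\cite{SW,ALS}.

That admissibility is sufficient follows from a theorem of Arkani-Hamed, Lam
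and Spradlin~\cite[Theorem 1.3]{ALS}, which for finite $\pi$ is also due to
Speyer and Williams~\cite{SW}. It states that for rational admissible $\pi$
there is a matrix $B$ of real Puiseux series in $\e^{-1/\ve}$ such that
$B_I=0$ off the support, while on the support the leading term of $B_I$ is a
positive multiple of $\e^{\pi_I/\ve}$. Suppose that all the data are
rational, and take
\begin{equation}
p_i=i\,\e^{P_i/\ve},\qquad c_i=\e^{A_i/\ve}\qquad(i=1,\dots,M).
\label{lift}
\end{equation}
Every nonzero term of eq.~\eqref{tau} has a positive leading coefficient, so
the leading exponent of $\tau$ is given by eq.~\eqref{sol}. Comparing leading
exponents in eq.~\eqref{toda}, we obtain eq.~\eqref{bil}. For a fixed support
and lattice point, the allowed data form a finite union of rational
polyhedral cones. The result thus extends to real data by continuity.

We turn to the necessity. Let $P_1<\dots<P_M$, and suppose that
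eq.~\eqref{sol} solves eq.~\eqref{bil} for all $A_i$ and all constant
intervals $\theta,\sigma$ with $L=\theta+\sigma\ge0$. Put
\[
\alpha_i=F(P_i-\theta),\qquad \beta_i=-F(-P_i-\sigma),\qquad
T(\mu)=R(\psi+\tfrac12\mu)+R(\psi-\tfrac12\mu),
\]
where $\psi=\xi+\frac12(\alpha+\beta)$. Equation~\eqref{bil} becomes
\begin{equation}
T(\alpha+\beta)=\max\bigl(T(\alpha-\beta),\ T(2P-\alpha-\beta)-L\bigr)
\qquad\mbox{for all }\psi\in{\bf R}^M .
\label{T}
\end{equation}
Replace $\psi$ by $\psi+s\eta$ with $s$ large. Then only those $I$ in the
support which maximize $\eta(I)$ contribute, and $s$ cancels. Hence
eq.~\eqref{T} remains true when the support is restricted to any face of its
convex hull. We need only two kinds of faces.

First, we examine a single soliton, that is, an edge with end points
$e_I,e_J$. Let $\gamma=e_J-e_I$ and
\[
\omega_0=\gamma\cdot P,\qquad \omega_1=\gamma\cdot\alpha,\qquad
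\omega_2=\gamma\cdot\beta .
\]
Choosing $\psi$ so that the two terms of $R(\psi)$ are equal, we have
$T(\mu)=2R(\psi)+\frac12|\gamma\cdot\mu|$. Equation~\eqref{T} gives the
dispersion relation
\begin{equation}
|\omega_1+\omega_2|=\max\bigl(|\omega_1-\omega_2|,\
|2\omega_0-\omega_1-\omega_2|-2L\bigr).
\label{disp}
\end{equation}
Suppose that the nonzero entries of $\gamma$ are at $i_1<\dots<i_{2m}$ with
$m\ge2$. Fix $\sigma=-P_{i_2}$ and let $\theta$ vary in a short interval just
below $P_{i_{2m-1}}$. Then $L>0$, and neither $\omega_1$ nor $\omega_2$
vanishes. By eq.~\eqref{disp} they have the same sign, which we make positive
by exchanging $I$ and $J$ if necessary. Equation~\eqref{disp} now requires
\[
\omega_1+\omega_2-\omega_0+L=0\qquad\mbox{or}\qquad\omega_0+L=0 .
\]
As functions of $\theta$, the numbers $\omega_0,\omega_2$ are constant,
$\omega_1$ has slope $0$ or $\pm2$, and $L$ has slope $1$. Each alternative
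can therefore hold for at most one $\theta$. This contradiction proves (A).

Secondly, we examine the interaction of two solitons. Let
$S,i_1,\dots,i_4$ be as in (B), and put
\[
X=\pi_{13}+\pi_{24},\qquad Y=\pi_{14}+\pi_{23},\qquad Z=\pi_{12}+\pi_{34}.
\]
We may assume that one of these is finite. The sets $S\cup\{i_k,i_l\}$ in the
support form a face, obtained by taking $\eta=1$ on $S$, $\eta=0$ on the four
indices and $\eta=-1$ elsewhere. On this face the set $S$ only adds an affine
function to $R$ and translates $\psi$. It is thus enough to treat $M=4$,
$N=2$.

We impose $\sum_i\psi_i=0$. Then $\psi(\bar I)=-\psi(I)$ for the complement
$\bar I$, and $\psi(I)$ can be chosen independently for the three pairs
$\{I,\bar I\}$. If both members of a pair are in the support, we make their
terms in $R(\psi)$ equal. If only one is, we make its term so negative that
it plays no part in eq.~\eqref{T}. For the three vectors $\mu$ in that
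equation we then have
\[
T(\mu)=\max_{\{I,\bar I\}}\bigl(\pi_I+\pi_{\bar I}+V_I+V_{\bar I}
+\tfrac12|\mu(I)-\mu(\bar I)|\bigr).
\]
Take $\theta=P_3$ and $\sigma=-P_2$, so that
\[
\alpha=(0,0,0,P_4-P_3),\qquad \beta=(P_1-P_2,0,0,0),\qquad L=P_3-P_2>0 .
\]
With $d=\min(P_2-P_1,P_4-P_3)>0$ and
$T_0=P_3+P_4+\frac12(P_2-P_1+P_4-P_3)$, we find
\begin{align*}
T(\alpha+\beta)&=T_0+\max(X,\ Y-d,\ Z-L),\\
T(\alpha-\beta)&=T_0+\max(X-d,\ Y,\ Z-L-d),\\
T(2P-\alpha-\beta)-L&=T_0+\max(X-L,\ Y-L-d,\ Z).
\end{align*}
Equation~\eqref{T} therefore reads
\[
\max(X,\ Y-d,\ Z-L)=\max(X-d,\ X-L,\ Y,\ Z).
\]
The left side is strictly larger if $X>\max(Y,Z)$, and strictly smaller if
$X<\max(Y,Z)$. This proves (B), and we arrive at the following result.

\begin{theorem}
If $\pi$ is admissible, then eq.~\eqref{sol} solves eq.~\eqref{bil} for all
$P_1\le\dots\le P_M$, all phase constants and all intervals with
$\theta_t+\sigma_j\ge0$. Conversely, suppose that for one choice of
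$P_1<\dots<P_M$ it solves eq.~\eqref{bil} for all phase constants and all
constant real intervals with $\theta+\sigma\ge0$. Then $\pi$ is admissible.
\end{theorem}

Finally, we compare this with the known formulas. An ordinary $N$-soliton
formula has $M=2N$ indices divided into $N$ pairs, and its support consists
of the sets containing one index from each pair. Condition (A) holds, and (B)
is nontrivial only when $i_1,\dots,i_4$ make up two pairs. If the two pairs
cross, then $X=-\infty$ while $Y$ and $Z$ are finite, so no choice of phase
shifts is admissible. If they are nested or disjoint, (B) says that the mixed
second difference of $\pi$ in the two choices vanishes. Hence, for distinct
$P_i$, such a formula is valid in the sense of Theorem~1 exactly when no two
pairs cross and $\pi$ can be absorbed into the phase constants. The solution
of~\cite{NTSWK} is the case in which all pairs are nested. The limits of the
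Hankel determinants of~\cite{MB} correspond to $\pi_I=V_I$.

\section{Completeness of the soliton solutions}

In this section, we reproduce an arbitrary real solution $v$ of
eq.~\eqref{sca} by solitons. For an integer $r\ge0$ let
\[
\Omega_r=\{(t,j,n)\in{\bf Z}^3:\ |t|,|j|,|x|,|y|\le r\}.
\]
Every finite region lies in some $\Omega_r$. From now on we fix $r\ge1$.

\subsection*{Solitons on a constant background}

Equation~\eqref{sca} is invariant under $v\to v+C$,
$\theta_t\to\theta_t+C$. A soliton solution for the intervals
$\theta_t+C,\sigma_j$ thus gives a solution for $\theta_t,\sigma_j$ on the
background $-C$. A shift of this kind was used in one dimension
in~\cite{KMT}, where it is credited to Gilson, Nagai and Nimmo.

We first construct the coefficients $\pi_I$. Let $\rho$ solve
eq.~\eqref{bil} with $\Delta'\rho=v$, and put
$g=\rho+n(\Theta_t+\Lambda_j)$. By eq.~\eqref{gauge},
\begin{equation}
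g_{t,j,n}+g_{t+1,j+1,n}=\max\bigl(g_{t+1,j,n}+g_{t,j+1,n},\
g_{t+1,j+1,n-1}+g_{t,j,n+1}\bigr).
\label{oct}
\end{equation}
This is the tropical octahedron recurrence. Its relation to connected minors,
on which the next step rests, goes back to Dodgson's condensation
(see~\cite{Speyer}). Take $M=8r$ and $N=4r$, and attach to each point of
$\Omega_r$ the set of integers
\begin{equation}
I(t,j,n)=[\,y+r+1,\ j+3r\,]\cup[\,t+5r+1,\ x+7r\,].
\label{I}
\end{equation}
Its two parts have $2r-n$ and $2r+n$ elements. Divide $\{1,\dots,8r\}$ into
four consecutive blocks of length $2r$. The parts of $I(t,j,n)$ in these
blocks depend only on $y,j,t,x$, respectively. When the respective variable
increases by one, the first and third parts lose an element, and the second
and fourth gain one.

Two $N$-element sets $I,J$ are called weakly separated if no
$i_1<i_2<i_3<i_4$ lie alternately in $I\setminus J$ and $J\setminus I$. We
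use the following result of Oh, Postnikov and Speyer~\cite{OPS}, together
with~\cite{Post,Scott}. Let $\cal W$ be a family of pairwise weakly separated
sets which is maximal under inclusion. Then arbitrary positive values of
$B_I$, $I\in{\cal W}$, are attained by a matrix $B$ all of whose maximal
minors are positive, and each maximal minor is a subtraction-free rational
function of these values.

The sets \eqref{I} on levels $0$ and $1$ are distinct and pairwise weakly
separated. Indeed, within each block one of two such sets contains the other,
so an alternating quadruple must have one element in each block. Then
$y,j,t,x$ all change strictly in the same direction, and the level $t+y$
changes by at least two.

We complete this family to a maximal one. We prescribe
$B_{I(t,j,n)}=\exp(g_{t,j,n}/\ve)$ on levels $0,1$, and $B_I=1$ for the added
sets. Since no subtraction occurs, all the limits
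\[
\pi_I=\lim_{\ve\to+0}\ve\log B_I
\]
exist and are finite. Condition (A) is then automatic, and (B) is the limit of
the three-term Pl\"ucker relation. We claim that
\begin{equation}
\pi_{I(t,j,n)}=g_{t,j,n}\qquad\mbox{on all of }\Omega_r .
\label{pig}
\end{equation}
Suppose that the six points in eq.~\eqref{oct} lie in $\Omega_r$. Let
$i_1,\dots,i_4$ be the elements lost or gained when $y,j,t,x$ increase, and
let $S=I(t,j,n)\setminus\{i_1,i_3\}$. In the order in which they appear, the
six points correspond to
$\pi_{13},\pi_{24},\pi_{14},\pi_{23},\pi_{12},\pi_{34}$. So
$\pi_{I(t,j,n)}$ satisfies eq.~\eqref{oct}, by eq.~\eqref{pl}. The level
equals both $t+y$ and $j+x$. At a point of $\Omega_r$ of level at least $2$,
all of $t,j,x,y$ therefore exceed $-r$, and the point is the highest of six
such points in $\Omega_r$. In the same way, a point of negative level is the
lowest of six such points. Equation~\eqref{pig} follows by induction from
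levels $0$ and $1$.

Next, we choose the remaining parameters so that the term $I(t,j,n)$
dominates at the point $(t,j,n)$. Take $\kappa>0$ and $C$ with
\begin{equation}
\kappa\ge\max_I\pi_I-\min_I\pi_I,\qquad
\kappa\ge\max_{|a|\le r}\max(|\theta_a|,|\sigma_a|),\qquad
C\ge54\kappa r^2,
\label{kappa}
\end{equation}
and set
\[
\begin{array}{lll}
P_i=\kappa(2i-8r-1),& A_i=-\kappa(i-r-1)^2 &(i\le4r),\\[3pt]
P_i=\kappa(2i-8r-1)+C,\quad& A_i=-\kappa(i-3r-1)^2-C(2r-\frac12)\quad&(i>4r).
\end{array}
\]
Let $\tilde\rho$ be the soliton solution \eqref{sol} with these data and with
the intervals $\theta_t+C,\sigma_j$. On $\Omega_r$ its phases are
\[
\xi_i=A_i+yP_i+\Lambda_j\quad(i\le4r),\qquad
\xi_i=A_i+xP_i-\Theta_t-Ct\quad(i>4r).
\]
We have $V_I+\xi(I)=\sum_ks_k(i_k)$ with $s_k(i)=(k-1)P_i+\xi_i$. Completing
the square gives
\begin{equation}
s_k(i)=\begin{cases}
-\kappa(i-y-r-k)^2+\Phi(y+k-1)+\Lambda_j & (i\le4r),\\[3pt]
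-\kappa(i-x-3r-k)^2+\Psi(x+k-1)-\Theta_t\\
\qquad{}+C(n+k-2r-\frac12) & (i>4r),
\end{cases}
\label{score}
\end{equation}
where $\Phi(z)=\kappa z(z-6r+1)$ and $\Psi(z)=\kappa z(z-2r+1)$. The
arguments of $\Phi$ and $\Psi$ lie in $[-r,5r-1]$, so that
\[
|\Phi|+|\Psi|+|\Lambda_j|+|\Theta_t|
\le9\kappa r^2+15\kappa r^2+2\kappa r\le\tfrac12C-\kappa .
\]
Consequently $s_k$ is largest at $i=y+r+k$ if $k\le2r-n$, and at $i=x+3r+k$
if $k>2r-n$. In both cases this is the $k$-th element of $I(t,j,n)$, and any
other $i$ gives a value smaller by at least $\kappa$. By the first inequality
in \eqref{kappa}, the maximum in eq.~\eqref{sol} is attained at $I(t,j,n)$.

Summing eq.~\eqref{score} over $k$ and using eq.~\eqref{pig}, we obtain on
$\Omega_r$
\[
\tilde\rho=\rho+\frac C2(n+2r)^2+2r(\Lambda_j-\Theta_t)
+\sum_{z=y}^{j+2r-1}\Phi(z)+\sum_{z=t+2r}^{x+4r-1}\Psi(z).
\]
The last three terms are sums of functions of just one of $t,j,x,y$. Hence
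$\Delta'\tilde\rho=v+C$ on $\Omega_{r-1}$, which proves the following.

\begin{theorem}
Let $v$ be any real solution of eq.~\eqref{sca} and let $r\ge1$. For every
sufficiently large $C$ there is a soliton solution $\tilde\rho$ of the form
\eqref{sol}, with $M=8r$, $N=4r$, admissible $\pi$ and intervals
$\theta_t+C,\sigma_j$, such that $v=\Delta'\tilde\rho-C$ on $\Omega_{r-1}$.
\end{theorem}

By construction, $\tilde\rho$ is the limit of the nonsingular solution
\eqref{tau} given by the above $B$ and eq.~\eqref{lift}. If
$v,\theta_t,\sigma_j$ are integers, then so are all the $\pi_I,P_i,A_i$ when
$\kappa$ is an integer and $C$ is even.

The background in Theorem~2 cannot be dropped, nor chosen independently of
$r$, even if $v$ takes only the values $0$ and $1$. Let $I\wedge J$ and
$I\vee J$ be the termwise minimum and maximum of two increasingly ordered
sets. A real matrix with nonnegative maximal minors satisfies
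$B_IB_J\le B_{I\wedge J}B_{I\vee J}$~\cite{Skandera,Lam}. The same holds over
the real closed field of Puiseux series, so every admissible $\pi$ satisfies
$\pi_I+\pi_J\le\pi_{I\wedge J}+\pi_{I\vee J}$. For $V_I$ and $\phi(I)$ the
corresponding relation is an equality. For vectors $\mu,\mu'$ with
nondecreasing entries, it follows that
\begin{equation}
R(\phi+\mu)+R(\phi+\mu')\le R(\phi)+R(\phi+\mu+\mu'):
\label{super}
\end{equation}
if $I,J$ attain the maxima on the left, we insert $I\wedge J,I\vee J$ on the
right.

Consider now a solution \eqref{sol} with admissible $\pi$ and constant
intervals. The vectors $\alpha$, $\beta$ and $w=P-\alpha-\beta$ are
nondecreasing. Put
\[
u_{t,j,n}=\rho_{t,j,n}-\rho_{t+1,j+1,n-1}=R(\xi)-R(\xi-w).
\]
Equations \eqref{super} and \eqref{bil} give, respectively,
\[
u_{t,j,n}\le u_{t+1,j,n}\le u_{t,j,n+1},\qquad
u_{t,j,n+1}-u_{t,j,n}=\min(\Delta'\rho_{t,j,n},L).
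\]
Thus $0\le u_{t+1,j,n}-u_{t,j,n}\le L$, and for all $n_1\le n_2$
\begin{equation}
\Bigl|\sum_{n=n_1}^{n_2}\bigl\{\min(\Delta'\rho_{t+1,j,n},L)
-\min(\Delta'\rho_{t,j,n},L)\bigr\}\Bigr|\le L .
\label{obst}
\end{equation}
For $\theta=1$ and $\sigma=0$, eq.~\eqref{sca} has the solution $v$ which is
$0$ for even $t$ and $1$ for odd $t$. Suppose that $v+C$ agrees on $\Omega_r$
with such a soliton solution for the intervals $1+C,0$. Applying
eq.~\eqref{obst} with $t=j=0$, $n_1=-r$ and $n_2=r-1$, we get $C\ge2r-1$.

\subsection*{Removal of the background}

We finally show that the background can itself be produced by solitons, once
negative spectral parameters are allowed. As in~\cite{NTSWK}, let
$\theta_t,\sigma_j\in{\bf Z}_{\ge0}$.

The function $v-\theta_t$ solves eq.~\eqref{sca} with the intervals
$0,\sigma_j$. We apply Theorem~2 to it, with an integer $C$ larger than all
$\theta_a$, $|a|\le r$. This gives data $B,\pi,P_i,A_i$ and a soliton
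solution $\tilde\rho$ for the intervals $C,\sigma_j$ such that
\begin{equation}
\Delta'\tilde\rho=v-\theta_t+C\qquad\mbox{on }\Omega_{r-1}.
\label{aux}
\end{equation}

We return to eq.~\eqref{toda} with the original intervals \eqref{intervals}.
Put $z_m=2\e^{m/\ve}$, so that $1+\delta_ap$ vanishes at $p=-z_{\theta_a}$.
Let $D>0$ and let $\ve$ be small. In each interval $U_m=(-z_{m+1},-z_m)$,
$0\le m<C$, we place the $4r$ spectral parameters
\[
-z_m(1+\lambda\e^{-D/\ve}),\qquad -z_{m+1}(1-\lambda\e^{-D/\ve})
\qquad(\lambda=1,\dots,2r),
\]
except that for $m=C-1$ the second group is replaced by
$-z_C\lambda/(2r+1)$. The negative parameters of order $z_m$ will be called
cluster $m$, for $0\le m\le C$. Set
\[
\nu^0_0=\nu^0_C=r,\qquad \nu^0_m=2r\quad(0<m<C).
\]
A parameter in cluster $m<C$ is given the weight
$\exp(D(\nu_m^0-\frac12)/\ve)$, and one in cluster $C$ the weight $1$. We also
keep the $8r$ positive parameters $p_i$ of eq.~\eqref{lift}, with weights
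$\e^{\hat A_i/\ve}$, where
\[
\hat A_i=A_i-\sum_{m=0}^C\nu_m^0F(P_i-m).
\]
The coefficient matrix is block diagonal, with columns in increasing order of
the parameters. For each $U_m$ the block is a fixed $2r\times4r$ matrix with
positive maximal minors, for example a Vandermonde matrix. The last block is
$B$.

The resulting solution \eqref{tau} is nonsingular. Indeed, all maximal minors
are nonnegative, and each nonzero term contains exactly $2r$ factors $E_i$
from each $U_m$. None of $p$, $1+\delta_ap$ and $1+\epsilon_bp^{-1}$ changes
sign on $U_m$. These $2r$ factors therefore have the same sign, and their
product is positive. Hence $\hat\rho=\lim\ve\log\tau$ is the maximum of the
exponents of the individual terms, and it solves eq.~\eqref{bil} on
${\bf Z}^3$.

Let us compute these exponents on $\Omega_r$. Let $p\ne p'$ belong to
clusters $m,m'$, and let $|a|\le r$. Writing $[\,\cdot\,]$ for the indicator
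of a condition, we have
\begin{align*}
\ve\log|p|&\to m,&
\ve\log|1+\delta_ap|&\to F(m-\theta_a)-D\,[\theta_a=m],\\
\ve\log|1+\epsilon_bp^{-1}|&\to0,&
\ve\log|p-p'|&\to\max(m,m')-D\,[m=m'<C],\\
&&\ve\log|p_i-p|&\to m+F(P_i-m).
\end{align*}
Put $\chi_m=\sum_a^{t-1}[\theta_a=m]$. Consider a term which contains the set
$I$ of positive parameters and $\nu_m$ parameters from cluster $m$. The
coefficient of $D$ in its exponent is
$\sum_{m<C}\nu_m\{\nu_m^0-\frac12-\chi_m-\frac12(\nu_m-1)\}$. The whole
exponent is therefore
\begin{align}
&\pi_I+V_I+\sum_{i\in I}\Bigl\{\hat\xi_i+\sum_{m=0}^C\nu_mF(P_i-m)\Bigr\}
+n\sum_{m=0}^Cm\nu_m+H(\nu,t)\nonumber\\
&\qquad{}+\frac D2\sum_{m<C}\bigl\{(\nu_m^0-\chi_m)^2
-(\nu_m-\nu_m^0+\chi_m)^2\bigr\}.
\label{expo}
\end{align}
Here $\hat\xi_i$ is the phase \eqref{phase} with $\hat A_i$ in place of
$A_i$, and $H$ does not depend on $D,I,j,n$.

We have $\sum_m\nu_m=2rC=\sum_m\nu_m^0$ and $\sum_{m<C}\chi_m=t$. The second
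line of \eqref{expo} is thus largest exactly when
\begin{equation}
\nu_m=\nu_m^0-\chi_m\quad(m<C),\qquad \nu_C=\nu_C^0+t .
\label{nu}
\end{equation}
Terms with these values do occur. The $\chi_m$ are all nonnegative or all
nonpositive, so $h_m=r+\chi_0+\dots+\chi_m$ lies in $[0,2r]$. We obtain
eq.~\eqref{nu} by taking from $U_m$ exactly $h_m$ parameters of cluster $m+1$
and $2r-h_m$ of cluster $m$. Any other $\nu$ loses at least $D/2$, whereas
the first line of \eqref{expo} is bounded on $\Omega_r$ independently of $D$.
For large $D$, the maximum is therefore attained only on terms satisfying
eq.~\eqref{nu}.

Since $\sum_a^{t-1}F(P_i-\theta_a)=\sum_{m<C}\chi_mF(P_i-m)$, for such terms
\[
\hat\xi_i+\sum_{m=0}^C\nu_mF(P_i-m)
=A_i+nP_i+tF(P_i-C)-\sum_b^{j-1}F(-P_i-\sigma_b).
\]
This is precisely the phase of $\tilde\rho$. Maximizing over $I$, we obtain
on $\Omega_r$
\[
\hat\rho=\tilde\rho+n\Bigl(\sum_mm\nu_m^0+Ct-\Theta_t\Bigr)
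+(\mbox{a function of }t).
\]
By eqs.~\eqref{gauge} and \eqref{aux},
$\Delta'\hat\rho=(v-\theta_t+C)-C+\theta_t=v$ on $\Omega_{r-1}$. We have thus
proved our main result.

\begin{theorem}
Let $\theta_t,\sigma_j\in{\bf Z}_{\ge0}$, let $v$ be any real solution of
eq.~\eqref{sca}, and let $\Omega\subset{\bf Z}^3$ be finite. For small
$\ve>0$ there are nonsingular soliton solutions $\tau$ of eq.~\eqref{toda},
with the intervals \eqref{intervals} and with $M,N$ independent of $\ve$,
such that
\[
v_{t,j,n}=\lim_{\ve\to+0}\ve\log
\frac{\tau_{t,j,n+1}\,\tau_{t+1,j+1,n-1}}{\tau_{t+1,j,n}\,\tau_{t,j+1,n}}
\qquad\mbox{for all }(t,j,n)\in\Omega .
\]
\end{theorem}

\section{Concluding Remarks}

The soliton formula \eqref{sol} is valid for all intervals and phase
constants exactly when its coefficients are admissible. The nested
$N$-soliton solution of~\cite{NTSWK} and the resonant solutions of~\cite{MB}
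are particular cases. Moreover, every finite pattern of the deautonomized 2D
Toda-type SCA occurs in the limit of a nonsingular soliton solution. This
includes the autonomous automaton of~\cite{Mori}, and gives a two-dimensional
counterpart of the result of~\cite{MIT}.

The representation is local, and its parameters depend on the region.
Inequality \eqref{obst} shows that, in general, either a growing background
or negative spectral parameters are needed. We do not claim that the bound
\eqref{kappa} is optimal. It remains open to characterize, in terms of $v$
alone, the solutions which need neither.

\begin{thebibliography}{99}
\bibitem{TTMS} T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma,
Phys. Rev. Lett. {\bf 76} (1996) 3247.
\bibitem{TS} D. Takahashi and J. Satsuma, J. Phys. Soc. Jpn. {\bf 59} (1990)
3514.
\bibitem{MIT} J. Mada, M. Idzumi and T. Tokihiro, J. Phys. A {\bf 41} (2008)
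175207.
\bibitem{WNSRG} R. Willox, Y. Nakata, J. Satsuma, A. Ramani and
B. Grammaticos, J. Phys. A {\bf 43} (2010) 482003.
\bibitem{KMT} M. Kanki, J. Mada and T. Tokihiro, Conserved quantities and
generalized solutions of the ultradiscrete KdV equation, arXiv:1012.4061.
\bibitem{Mori} S. Moriwaki et al., $2+1$ dimensional soliton cellular
automaton, in London Math. Soc. Lecture Note Ser. {\bf 255} (1999).
\bibitem{NTSWK} A. Nagai, T. Tokihiro, J. Satsuma, R. Willox and K. Kajiwara,
Two-dimensional soliton cellular automaton of deautonomized Toda-type,
Phys. Lett. A {\bf 234} (1997) 301.
\bibitem{MB} K. Maruno and G. Biondini, J. Phys. A {\bf 37} (2004) 11819,
arXiv:nlin/0406059.
\bibitem{NT} H. Nagai and D. Takahashi, Ultradiscrete Pl\"ucker relation
specialized for soliton solutions, arXiv:1012.2428.
\bibitem{NS} H. Nagai and N. Shinzawa, Ultradiscrete permanent solution to
the ultradiscrete KP equation, arXiv:1611.09081.
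\bibitem{Nagai} H. Nagai, RIMS K\^oky\^uroku Bessatsu {\bf B78} (2020) 199.
\bibitem{Nakata} Y. Nakata, Vertex operator for the non-autonomous
ultradiscrete KP equation, arXiv:0912.4302; Solutions to the ultradiscrete KP
hierarchy and its reductions, arXiv:1306.6053.
\bibitem{II} R. Inoue and S. Iwao, Contemp. Math. {\bf 580} (2012) 21.
\bibitem{George} T. George, Tropicalization of Fock's inverse spectral
transform, arXiv:2609.06241.
\bibitem{KW} Y. Kodama and L. Williams, Adv. Math. {\bf 244} (2013) 979;
Invent. Math. {\bf 198} (2014) 637.
\bibitem{GGMS} I. M. Gelfand, R. M. Goresky, R. D. MacPherson and
V. V. Serganova, Adv. Math. {\bf 63} (1987) 301.
\bibitem{SW} D. Speyer and L. Williams, The positive Dressian equals the
positive tropical Grassmannian, arXiv:2003.10231.
\bibitem{ALS} N. Arkani-Hamed, T. Lam and M. Spradlin, Positive configuration
space, arXiv:2003.03904.
\bibitem{Speyer} D. Speyer, J. Algebraic Combin. {\bf 25} (2007) 309.
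\bibitem{OPS} S. Oh, A. Postnikov and D. Speyer, Weak separation and plabic
graphs, Proc. London Math. Soc. {\bf 110} (2015) 721.
\bibitem{Post} A. Postnikov, Total positivity, Grassmannians, and networks,
arXiv:math/0609764.
\bibitem{Scott} J. Scott, Proc. London Math. Soc. {\bf 92} (2006) 345.
\bibitem{Skandera} M. Skandera, J. Algebraic Combin. {\bf 20} (2004) 195.
\bibitem{Lam} T. Lam, Totally nonnegative Grassmannian and Grassmann
polytopes, arXiv:1506.00603.
\end{thebibliography}

\end{document}
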